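\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\LE}{\mathsf{LinExp}}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmpl}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}

\title{Submonoid Membership in metabelian groups with torsion commutator subgroup and in lamplighter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
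We determine the Turing degree of Submonoid Membership in every finitely generated metabelian group $G$ with torsion commutator subgroup. The problem is equivalent to solving linear-exponential Diophantine equations whose bases lie in an explicit finite set of primes $P(G)$. It is therefore decidable when $|P(G)|\le 2$. This extends results of Dong (2024) and of Dong and Shafrir (2025) to non-split groups, and to families with arbitrarily many torsion primes.

We also prove that Submonoid Membership is undecidable in $F\wr\Z^3$ and in $(F\wr\Z^2)\times\Z$ for every finitely generated non-abelian group $F$. This answers a question of Dong (2026), and shows that decidability is not preserved by direct products with $\Z$. For $n\ge3$, the only lamplighter groups $F\wr\Z^n$ left undecided have $F$ finite abelian of order divisible by at least three primes. We show that each of these cases is equivalent to an open problem in number theory, which we do not solve.
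\end{abstract}

\section{Introduction}

\paragraph*{Membership problems in groups}
Fix a finitely generated group $G$. An instance of \emph{Submonoid Membership} in $G$ consists of elements $g_1,\dots,g_m,g$, given as words, and asks whether $g$ is a product of the $g_i$, with repetitions allowed. Allowing inverses as well gives \emph{Subgroup Membership}. We refer to \cite{Loh} for a survey.

In metabelian groups the two problems behave very differently. Subgroup Membership is always decidable \cite{Rom}, whereas Submonoid Membership is already undecidable in $\Z\wr\Z$ \cite{LSZ}. Dong \cite{Dong24} proposed classifying the metabelian groups with decidable Submonoid Membership, beginning with those whose commutator subgroup is torsion.

\paragraph*{Lamplighter groups}
The lamplighter group $F\wr\Z^n$ is the semidirect product $F^{(\Z^n)}\rtimes\Z^n$, where $F^{(\Z^n)}$ is the group of finitely supported maps $\Z^n\to F$ and $\Z^n$ acts by shifts. For finite $F$, Submonoid Membership is decidable when $n=1$ \cite{LSZ} and when $n=2$. The latter is due to Shafrir for cyclic lamps (see \cite{Pot}) and to Dong \cite{Dong26} in general.

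In higher dimensions, the main theorem of \cite{Dong24} gives decidability in $\mY\rtimes\Z^n$ for each finitely presented $\F_p[X_1^\pm,\dots,X_n^\pm]$-module $\mY$. This covers $(\Z/p\Z)\wr\Z^n$ for prime $p$, and composite moduli were left open there. The proof is a reduction to S-unit equations in modules.

Dong and Shafrir \cite{DS} then showed that solving S-unit equations in modules killed by an integer $T$ is Turing equivalent to solving linear equations in powers of the primes dividing $T$. Such equations can be solved for two primes \cite{KLNOW}, and they noted that this settles $(\Z/p^aq^b\Z)\wr\Z^n$. In their equivalence, the module and the number of its variables are part of the input. It therefore gives no lower bound for any particular group. Whether Submonoid Membership is decidable in $F\wr\Z^n$ for finite $F$ and $n\ge3$ is stated as an open problem in \cite{Dong26}.

\paragraph*{Contributions of this paper}
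Our first result (Theorem~\ref{thm:main}) classifies all finitely generated metabelian groups with torsion commutator subgroup. We single out certain \emph{essential} primes of such a group. We then show that Submonoid Membership is exactly as hard as linear equations in powers of those primes. The upper bound contains the main theorem of \cite{Dong24} and its two-prime extension, and shows that non-essential primes cost nothing. The lower bound applies to each individual group. It shows, for instance, that an algorithm for the single group $(\Z/30\Z)\wr\Z^3$ would solve all linear systems in powers of $2$, $3$ and $5$.

Our second result (Theorem~\ref{thm:nonab}) answers the question of \cite{Dong26} negatively. Submonoid Membership is undecidable in $F\wr\Z^3$ for \emph{every} non-abelian $F$. For finite $F$, the dimension $3$ is optimal.

We build on several earlier ideas. The upper bound uses Shafrir's reduction to products of subgroups \cite{Pot}, follows the route of \cite{Dong24} to S-unit equations, and relies on the structure theorem of \cite{DS}. The lower bound studies linear relations of minimal length in a multiplicative group. This idea comes from the theory of mixing \cite{Mas}, where a finiteness statement close to the one inside our Lemma~\ref{lem:frob} appears in \cite{DM3}. For non-abelian lamps we use commutation as a Boolean constraint, as in \cite{Bar,GR}. Computations were encoded as planar lamp patterns in \cite{LS}, and products of four subgroups were encoded in submonoids of nilpotent groups in \cite{Sha}.

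\section{Preliminaries}

\paragraph*{Modules over group rings}
Let $Q$ be a finitely generated abelian group, written additively. Its \emph{rank} always means its torsion-free rank. We write $X^a$ for the element of $\Z[Q]$ given by $a\in Q$. For a $\Z[Q]$-module $\mY$, the group $\mY\rtimes Q$ has multiplication $(y,a)(y',a')=(y+X^ay',a+a')$, and $\pi$ denotes its projection to $Q$. A \emph{derivation} is a map $\delta\colon Q\to\mY$ with $\delta(a+b)=\delta(a)+X^a\delta(b)$.

Let $\mY$ be finitely generated. Its \emph{support} $\Supp(\mY)$ is the set of prime ideals containing its annihilator, or equivalently, containing one of its associated primes. Some finite product of members of $\Supp(\mY)$ kills $\mY$. The module is \emph{$\frq$-coprimary} if $\frq$ is its only associated prime. In that case a power of $\frq$ kills $\mY$, and every element outside $\frq$ acts injectively.

The \emph{multiplicative rank} of a prime ideal $\frp\subset\Z[Q]$ is the rank of the image of $Q$ in $(\Z[Q]/\frp)^\times$.

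If $G$ is finitely generated and metabelian, we put $Q=G/G'$ and also write $\pi$ for the map $G\to Q$. Conjugation makes $G'$ a finitely generated $\Z[Q]$-module. So if $G'$ is torsion, it has finite exponent.

\paragraph*{Effective computation}
Groups are fixed throughout, so an algorithm may use finitely much information about the group. We need the following standard facts.

\begin{lem}\label{lem:eff}
\begin{enumerate}
\item[(i)] Subgroup Membership is decidable in finitely generated metabelian groups. Given generators of a subgroup $K$ of $G$ (or of $\mY\rtimes Q$), one can compute generators of $K\cap G'$ (or of $K\cap\mY$) as a $\Z[\pi(K)]$-module \cite{Rom,BCR}.
\item[(ii)] Given $\Lambda\le Q$ and finitely many elements of a finitely presented $\Z[Q]$-module, one can compute generators of the module of $\Z[\Lambda]$-linear relations among them \cite[Theorem~2.14]{BCM}.
\item[(iii)] Given a finitely presented $\Z[\Z^d]$-module $D$ of finite exponent, one can compute coprimary quotients $D_1,\dots,D_l$, with their associated primes, such that $D\to\bigoplus_jD_j$ is injective (\cite{Rut}; see also \cite[Section~3.2]{DS}).
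\end{enumerate}
\end{lem}

\paragraph*{$p$-normal sets and linear-exponential equations}
We take $0\in\N$ and write $q^\N=\{q^k\mid k\in\N\}$. A subset of $\Z^d$ is \emph{$p$-normal} if it is a finite union of sets
\begin{equation}\label{eq:succ}
\{a_0+\eta^{k_1}a_1+\dots+\eta^{k_r}a_r+h\mid k_1,\dots,k_r\in\N,\ h\in H\}\subseteq\Z^d,
\end{equation}
where $\eta>1$ is a power of $p$, $a_0,\dots,a_r\in\Q^d$, and $H\le\Z^d$. It is \emph{effectively} $p$-normal if these data can be computed. Such sets are recognised by finite automata reading base-$p$ expansions. Hence equality between their finite intersections is decidable \cite{WB}.

\begin{thrm}[{\cite[Theorem~1.3]{DS}; see also \cite{DS2}}]\label{thm:DS}
Let $D$ be a finitely presented $\Z[\Z^d]$-module killed by a power of a prime $p$, and let $m_0,\dots,m_k\in D$. The set of $(z_1,\dots,z_k)\in(\Z^d)^k$ with $\sum_{i=1}^kX^{z_i}m_i=m_0$ is effectively $p$-normal.
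\end{thrm}

The same holds when $D$ is a finite extension of $\F_p(t)$ on which $\Z^d$ acts by multiplication. This is the earlier theorem of Derksen and Masser \cite{DM}.

For a finite set of primes $P$, let $\LE(P)$ be the following problem. Given $p_1,\dots,p_r\in P$ (with repetitions allowed), vectors $a_1,\dots,a_r,b\in\Z^d$ and generators of $H\le\Z^d$, decide whether
\[
p_1^{k_1}a_1+\dots+p_r^{k_r}a_r\in b+H\quad\text{for some }k_1,\dots,k_r\in\N.
\]
By the Smith normal form, an instance is a finite system of linear equations and congruences in the powers $p_i^{k_i}$.

\begin{thrm}[\cite{KLNOW}]\label{thm:two}
$\LE(P)$ is decidable if $|P|\le2$.
\end{thrm}

\section{Main results and consequences}

\begin{defn}
Let $G$ be a finitely generated metabelian group with $G'$ torsion. A prime number $p$ is \emph{essential} for $G$ if both of the following hold:
\begin{itemize}
\item $G/G'$ has rank at least $3$;
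\item $\Supp(G')$ contains a prime ideal $\frp\ni p$ of multiplicative rank at least $2$.
\end{itemize}
We write $P(G)$ for the set of essential primes. Each of them divides the exponent of $G'$.
\end{defn}

\begin{thrm}\label{thm:main}
Let $G$ be a finitely generated metabelian group with torsion commutator subgroup. Then Submonoid Membership in $G$ is Turing equivalent to $\LE(P(G))$.
\end{thrm}

\begin{thrm}\label{thm:nonab}
Let $F$ be a finitely generated non-abelian group. Each of the groups $F\wr\Z^3$ and $(F\wr\Z^2)\times\Z$ contains a fixed finitely generated submonoid with undecidable membership problem.
\end{thrm}

\begin{cor}\label{cor:dec}
In the setting of Theorem~\ref{thm:main}, Submonoid Membership is decidable if $|P(G)|\le2$. This is so in each of the following cases:
\begin{enumerate}
\item[(i)] the exponent of $G'$ has at most two prime divisors;
\item[(ii)] $G/G'$ has rank at most $2$;
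\item[(iii)] $G=G_0\times\prod_{i=1}^m\big((\Z/T_i\Z)\wr\Z\big)$, with $G_0$ as in (i) and arbitrary $T_i\ge2$.
\end{enumerate}
\end{cor}
\begin{proof}
Combine Theorems~\ref{thm:main} and~\ref{thm:two}. In (iii), $G/G'$ acts on the commutator subgroup of the $i$-th wreath product through $\Z$. That summand of $G'$ therefore contributes only prime ideals of multiplicative rank at most $1$.
\end{proof}

The main theorem of \cite{Dong24} is the case of (i) in which $G=\mY\rtimes\Z^n$ and $p\mY=0$.

\begin{cor}\label{cor:lamp}
Let $F$ be a finitely generated group and $n\ge3$. If $F$ is finite abelian, then Submonoid Membership in $F\wr\Z^n$ is Turing equivalent to $\LE(P)$, where $P$ is the set of primes dividing $|F|$. Otherwise it is undecidable.
\end{cor}
\begin{proof}
Let $F$ be finite abelian and let $f\in F$ have prime order $p$. The commutator of the lamp $f$ with a non-trivial shift generates a module isomorphic to $\F_p[\Z^n]$. Its annihilator is a prime ideal of multiplicative rank $n$, so $P(F\wr\Z^n)=P$. If $F$ is infinite abelian, the group contains $\Z\wr\Z$, and \cite{LSZ} applies. If $F$ is non-abelian, the group contains $F\wr\Z^3$.
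\end{proof}

Theorem~\ref{thm:nonab} and the two-dimensional result of \cite{Dong26} give the following.

\begin{cor}
There is a group $G$, for example $S_3\wr\Z^2$, such that Submonoid Membership is decidable in $G$ and undecidable in $G\times\Z$.
\end{cor}

\begin{exmpl}\label{ex:baum}
Let $B_T=(\Z/T\Z)[x^{\pm},(1+x)^{-1}]\rtimes\Z^2$, where the two basis vectors act as $x$ and $1+x$. Submonoid Membership is decidable in $B_T$ for every $T\geq 2$. In $B_T\times\Z$, every prime divisor of $T$ is essential.
\end{exmpl}

\begin{rmk}
We do not prove decidability for $(\Z/T\Z)\wr\Z^n$ with arbitrary $T$. By Corollary~\ref{cor:lamp}, that statement is equivalent to the decidability of $\LE(P)$ for all $P$, which is open for $|P|\ge3$ \cite{DS,DS2}. It would follow from an unproved local-global principle of Skolem type, namely that every unsolvable instance is unsolvable modulo some integer. One could then search for a solution and for such a modulus in parallel.
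\end{rmk}

Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two reductions in Theorem~\ref{thm:main}. Section~\ref{sec:nonab} proves Theorem~\ref{thm:nonab}.

\section{From Submonoid Membership to linear-exponential equations}\label{sec:upper}

Let $G$ be as in Theorem~\ref{thm:main}, let $Q=G/G'$, and let $T$ be the exponent of $G'$.

\paragraph*{Step 1: from submonoids to products of subgroups in a split group}

\begin{lem}\label{lem:embed}
$G$ embeds in $\mY\rtimes Q$ for a finitely generated $\Z[Q]$-module $\mY$ with $T\mY=0$ and $\Supp(\mY)\subseteq\Supp(G')$.
\end{lem}
\begin{proof}
The Kaloujnine--Krasner theorem gives an embedding $g\mapsto(d(g),\pi(g))$ of $G$ into the unrestricted wreath product $(G')^Q\rtimes Q$. The restriction of $d$ to $G'$ is an injective module homomorphism. Let $\mY_0$ be the submodule generated by the values of $d$ on a finite generating set of $G$. It contains $d(G)$.

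Choose a submodule $N\le\mY_0$ maximal subject to $N\cap d(G')=0$, and put $\mY=\mY_0/N$. Then $G$ embeds in $\mY\rtimes Q$, and every non-zero submodule of $\mY$ meets the image of $G'$ non-trivially. Hence every associated prime of $\mY$ is an associated prime of $G'$.
\end{proof}

The next lemma is Shafrir's reduction (\cite[Theorem~4.3.3]{Pot}, \cite[Proposition~4.1]{Dong24}), in the form that we need.

\begin{lem}\label{lem:shafrir}
Let $\Gamma$ be $G$ or $\mY\rtimes Q$. Given $g\in\Gamma$ and generators of a submonoid $M\subseteq\Gamma$, one can compute generators of a subgroup $H\subseteq M$ and finitely many sets $H_0H_1\cdots H_ku\subseteq M$ with the following properties.
\begin{enumerate}
\item[(i)] Each $H_i$ is a conjugate of $H$, and $\pi(gu^{-1})\in\pi(H)$.
\item[(ii)] The sets cover all elements $g'\in M$ with $\pi(g')=\pi(g)$.
\item[(iii)] If one of them has $k\ge1$, then $\pi(H)$ has infinite index in $Q$.
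\end{enumerate}
\end{lem}
\begin{proof}
Let $S$ be the set of generators, and consider the cone spanned by $\pi(S)$ in $Q\otimes\mathbb{R}$. Let $S_0\subseteq S$ consist of the generators mapped into the largest linear subspace of this cone. Some word over $S_0$ using every letter has an image of finite order in $Q$. Since $\ker\pi$ is torsion, the word itself has finite order. So the monoid $H$ generated by $S_0$ is a group.

There is a homomorphism $v\colon Q\to\Z$ that vanishes on $\pi(S_0)$ and is positive on $\pi(S\setminus S_0)$. This gives (iii). A word with image $\pi(g)$ has $k\le v(\pi(g))$ letters $g_1,\dots,g_k$ outside $S_0$. It lies in $Hg_1H\cdots g_kH=H_0\cdots H_ku$, where $u=g_1\cdots g_k$ and $H_i=(g_1\cdots g_i)H(g_1\cdots g_i)^{-1}$. List all these sets and discard those with $\pi(gu^{-1})\notin\pi(H)$.
\end{proof}

It is thus enough to decide whether $(f,b)\in H_0\cdots H_k$ in $\mY\rtimes Q$, where all $H_i$ have the same image $\Lambda\le Q$ and $b\in\Lambda$. The case $k=0$ is Subgroup Membership. So we assume that $k\ge1$ and that $\Lambda$ has infinite index in $Q$.

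\paragraph*{Step 2: from products of subgroups to an equation in derivations}
Let $\mY_1\subseteq\mY$ be the $\Z[\Lambda]$-module generated by $f$ and by the first components of the generators of all the $H_i$. Put $N_i=H_i\cap\mY$ and $D=\mY_1/(N_0+\dots+N_k)$. A presentation of $D$ is computable by Lemma~\ref{lem:eff}.

Each $N_i$ is normal in $\mY_1\rtimes\Lambda$ and contained in $H_i$. So $H_0\cdots H_k$ is a union of cosets of $\sum_iN_i$, and we may work in $D\rtimes\Lambda$. There the image of $H_i$ is the graph $\{(\delta_i(a),a)\mid a\in\Lambda\}$ of a computable derivation $\delta_i$.

Write the second components of the $k+1$ factors as $z_{i+1}-z_i$, with $z_0=0$ and $z_{k+1}=b$. The first component of their product is
\[
\sum_{i=0}^kX^{z_i}\delta_i(z_{i+1}-z_i)=\sum_{i=0}^k\big(\delta_i(z_{i+1})-\delta_i(z_i)\big).
\]
Put $\varepsilon_i=\delta_{i-1}-\delta_i$ and $c=f-\delta_k(b)$. Then $(f,b)\in H_0\cdots H_k$ if and only if the equation
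\begin{equation}\label{eq:der}
\varepsilon_1(z_1)+\dots+\varepsilon_k(z_k)=c
\end{equation}
in $D$ has a solution in $\Lambda^k$.

\begin{lem}\label{lem:rank}
Let $\frq\subset\Z[\Lambda]$ be in the support of $D$. If $\frq$ contains a prime number $p\notin P(G)$, then its multiplicative rank is at most $1$.
\end{lem}
\begin{proof}
If $Q$ has rank at most $2$, then $\Lambda$ has rank at most $1$, and we are done. Otherwise, take a product of ideals $\frp_j\in\Supp(\mY)$ that kills $\mY$. The product of the $\frp_j\cap\Z[\Lambda]$ kills $D$, so $\frq\supseteq\frp_j\cap\Z[\Lambda]$ for some $j$. The ideal $\frp_j$ contains $T$, hence a prime number. That prime lies in $\frq$, so it is $p$. As $p$ is not essential, $\frp_j$ has multiplicative rank at most $1$. Finally, the image of $\Lambda$ modulo $\frq$ is a quotient of its image modulo $\frp_j$.
\end{proof}

\paragraph*{Step 3: from derivations to linear-exponential equations}
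Pulling back along a surjection $\Z^d\to\Lambda$, we may assume that $\Lambda=\Z^d$. This does not change multiplicative ranks.

\begin{lem}\label{lem:coprim}
Suppose that $D$ is $\frq$-coprimary and that $\frq$ contains the prime number $p$. Then the solution set of \eqref{eq:der} is effectively $p$-normal. If $\frq$ has multiplicative rank at most $1$, the solution set is effectively a finite union of cosets of subgroups.
\end{lem}
\begin{proof}
First let $D$ be finite, and choose $L\geq 1$ such that $L\Lambda$ acts trivially. On $L\Lambda$ each $\varepsilon_i$ is a homomorphism, so it vanishes on $L|D|\Lambda$. The solution set is then a computable union of cosets of $(L|D|\Lambda)^k$. This covers multiplicative rank $0$.

If $D$ is infinite, some basis vector $a$ has $X^a-1\notin\frq$, and this element acts injectively. Every derivation satisfies $(X^a-1)\varepsilon(z)=(X^z-1)\varepsilon(a)$. Multiplying \eqref{eq:der} by $X^a-1$ therefore gives an equivalent equation $\sum_iX^{z_i}m_i=m_0$, and Theorem~\ref{thm:DS} applies.

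Now let the multiplicative rank be $1$. It suffices to show that a description by cosets exists, since it can then be found by enumerating candidates and comparing automata.

If $X^a\equiv1\pmod\frq$, then $X^a-1$ and $p$ are nilpotent on $D$, so $X^{p^ja}$ acts trivially for large $j$. Hence a subgroup $\Lambda_1$ of rank $d-1$ acts trivially. Choose $U=X^\lambda$ of infinite order modulo $\frq$, and split each unknown into cosets of the finite-index subgroup $\Lambda_1\oplus\Z\lambda$. We are left with finitely many equations
\[
\textstyle\sum_{i=0}^kU^{n_i}m_i'=0,\qquad n_0=0,\quad n_1,\dots,n_k\in\Z.
\]
Let $p^eD=0$ and $R=(\Z/p^e\Z)[U^\pm]$. Since $U$ is transcendental over $\F_p$ modulo $\frq$, the elements of $R\setminus pR$ act injectively on $D$. So $\sum_iRm_i'$ embeds in its localisation at $pR$. Every ideal of the local ring $R_{(p)}$ is generated by a power of $p$. A finitely generated module over it is therefore a direct sum of modules $R_{(p)}/(p^j)\cong p^{e-j}R_{(p)}$. Clearing denominators, we see that $\sum_iRm_i'$ embeds in a free $R$-module.

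We may thus regard the $m_i'$ as vectors of Laurent polynomials, with all exponents in some interval $[-w,w]$. Given a solution, join $i$ and $j$ when $|n_i-n_j|\le2w$. Different connected components involve disjoint sets of monomials, so the sum over each component vanishes. Translating independently the components that do not contain $0$ gives a coset of solutions through the given one. This coset is determined by the components and the bounded differences within them, so only finitely many cosets arise.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Decompose $D$ by Lemma~\ref{lem:eff}(iii). By Lemmas~\ref{lem:rank} and~\ref{lem:coprim}, the solution set of \eqref{eq:der} is a finite intersection of computable sets. Each is either $p$-normal for some $p\in P(G)$, or a finite union of cosets. Distributing the unions, we must test finitely many intersections of cosets and sets \eqref{eq:succ} for emptiness. After clearing denominators, each test is an instance of $\LE(P(G))$. Here we use that $p^j$ is a power of $\eta=p^\ell$ exactly when $p^j\equiv1\pmod{\eta-1}$.
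\end{proof}

\section{From linear-exponential equations to Submonoid Membership}\label{sec:lower}

Keep $G$ and $Q$ as before and put $P=P(G)$. We may assume that $P\ne\emptyset$. We first pass to a quotient of $G$ built from function fields. In these fields, the Frobenius map lets us define powers of $p$ by linear equations. We then pack a whole system of such equations into one instance of Submonoid Membership.

\paragraph*{Step 1: a quotient over function fields}

\begin{lem}\label{lem:quot}
Let $N\subseteq G'$ be normal in $G$. Submonoid Membership in $G/N$ reduces to Submonoid Membership in $G$.
\end{lem}
\begin{proof}
We must decide whether $g\in NM$, for a finitely generated submonoid $M\subseteq G$. Apply Lemma~\ref{lem:shafrir}. For each set $H_0\cdots H_ku$, let $K$ be the subgroup generated by the $H_i$ and $gu^{-1}$, so that $\pi(K)=\pi(H)$. By Lemma~\ref{lem:eff}(i) we compute $\Z[\pi(H)]$-module generators of $K\cap G'$. The relations among their images in $G'/N$, given by Lemma~\ref{lem:eff}(ii), yield module generators of $K\cap N$.

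Adjoin all these generators to $M$, obtaining a monoid $M'\subseteq NM$. They have finite order, and $M$ contains the group $H$. So $M'$ contains every $K\cap N$.

If $g\in NM$, then $g=nhu$ with $n\in N$ and $h\in H_0\cdots H_k$, for one of the sets. Here $n=gu^{-1}h^{-1}\in K\cap N$, so $g\in M'$. Thus $g\in NM$ if and only if $g\in M'$.
\end{proof}

Let $\Omega_p$ be an algebraic closure of $\F_p(t)$.

\begin{lem}
For each $p\in P$ there is a ring homomorphism $\chi_p\colon\Z[Q]\to\Omega_p$ whose kernel lies in $\Supp(G')$ and has multiplicative rank at least $2$.
\end{lem}
\begin{proof}
Let $\frp$ witness that $p$ is essential. Let $x,y\in\Z[Q]/\frp$ be multiplicatively independent images of elements of $Q$. By \cite[Proposition~5.23]{AM}, there is a non-zero $u\in\F_p[x,y]$ such that every homomorphism $\F_p[x,y]\to\Omega_p$ not killing $u$ extends to $\Z[Q]/\frp$. If $x,y$ are algebraically dependent, extend an embedding of $\F_p[x,y]$. Otherwise extend the map $x\mapsto t$, $y\mapsto t^j+1$, which does not kill $u$ for large $j$. In both cases $x$ and $y$ remain multiplicatively independent.
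\end{proof}

We abbreviate $\chi_p(X^a)$ to $\chi_p(a)$. Let $R_p=\chi_p(\Z[Q])$ and let $K_p$ be its field of fractions. Then $K_p$ is a function field in one variable over a finite field, and every proper quotient of $R_p$ is finite. We let $Q$ act on $K_p$ through $\chi_p$.

\begin{lem}\label{lem:split}
There are a homomorphism $\rho\colon G\to(\bigoplus_{p\in P}K_p)\rtimes Q$ with kernel inside $G'$, and a subgroup $\Delta=\Lambda\oplus\Z\tau\cong\Z^3$ of $Q$ with $\Lambda\cong\Z^2$, such that:
\begin{enumerate}
\item[(i)] $\rho(G)$ contains $(\bigoplus_pR_p)\rtimes\Delta$;
\item[(ii)] each $\chi_p$ is injective on $\Lambda$, and each $\chi_p(\tau)$ has infinite order.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\ker\chi_p\in\Supp(G')$, we have $G'\otimes_{\Z[Q]}K_p\ne0$. So there is a non-zero module homomorphism $\alpha_p\colon G'\to K_p$. We scale it so that its image $A_p$ contains $1$, and hence $R_p$. Choose $g_p\in G$ with $\mu_p=1-\chi_p(\pi(g_p))\ne0$, and put
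\[
d_p(g)=\mu_p^{-1}\alpha_p([g,g_p]),\qquad\text{where }[g,h]=ghg^{-1}h^{-1}.
\]
The identity $[gh,g_p]=g[h,g_p]g^{-1}\,[g,g_p]$ shows that $\rho(g)=((d_p(g))_p,\pi(g))$ is a homomorphism. On $G'$ we have $d_p=\alpha_p$, and $\alpha_p$ kills the torsion prime to $p$. So $\rho(G')=\bigoplus_pA_p$.

The quotient $\mu_p^{-1}A_p/A_p$ is finite, being finitely generated over $R_p/(\mu_p)$. Hence $\rho(G)$ has finite index in $(\bigoplus_p\mu_p^{-1}A_p)\rtimes Q$. It therefore contains a finite-index subgroup $Q_0$ of $Q$.

The space $Q\otimes\Q$ has dimension at least $3$. The kernel of $\chi_p$ on $Q$ spans a subspace $W_p$ of codimension at least $2$. As $Q_0$ is not covered by finitely many proper subspaces, we can choose successively in $Q_0$
\[
\lambda_1\notin\bigcup_pW_p,\qquad\lambda_2\notin\bigcup_p(W_p+\Q\lambda_1),\qquad\tau\notin(\Q\lambda_1+\Q\lambda_2)\cup\bigcup_pW_p.
\]
Take $\Lambda=\Z\lambda_1+\Z\lambda_2$.
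\end{proof}

\paragraph*{Step 2: defining powers of $p$}
From now on we use $\chi_p$ only on $\Delta$. Since $\Omega_p^\times$ is divisible, $\chi_p|_\Lambda$ extends to a homomorphism $\Lambda\otimes\Q\to\Omega_p^\times$, which we also call $\chi_p$. It is injective, so $\chi_p(a)\in\Fb$ only for $a=0$.

As $\Omega_p$ has transcendence degree one, there is a relation
\begin{equation}\label{eq:min}
c_1\chi_p(s_1)+\dots+c_m\chi_p(s_m)=0
\end{equation}
with $c_i\in\Fb^\times$ and distinct $s_i\in\Lambda\otimes\Q$. For each $p$, fix one with $m$ \emph{minimal}. Thus the values of $\chi_p$ at fewer than $m$ distinct points are linearly independent over $\Fb$. We suppress the dependence of $m,c_i,s_i$ on $p$.

Translate so that $s_1=0$. The $s_i$ are not all integer multiples of one vector $a\neq0$, since $\chi_p(a)$ is transcendental. So we may assume that $s_2,s_3$ are linearly independent. Fix a lattice $\Lambda'\supseteq\Lambda$ in $\Lambda\otimes\Q$ containing the $s_i$ for all $p\in P$. Taking $p$-th roots in \eqref{eq:min} as often as needed, we may also assume that $s=(s_1,\dots,s_m)$ is not divisible by $p$ in $(\Lambda')^m$.

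\begin{lem}\label{lem:frob}
There is a power $q=q_p>1$ of $p$ such that the following are equivalent for $z_1,\dots,z_m\in\Lambda'$:
\begin{enumerate}
\item[(a)] $\sum_ic_i\chi_p(z_i)=0$, and $z_i-z_1\equiv s_i\pmod{(q-1)\Lambda'}$ for all $i$;
\item[(b)] there is $\xi\in q^\N$ such that $z_i=z_1+\xi s_i$ for all $i$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\chi=\chi_p$. Both conditions are invariant under translation, so let $z_1=0$. Let $Z$ be the set of $z\in(\Lambda')^m$ with $z_1=0$ and $\sum_ic_i\chi(z_i)=0$. We first prove the following.

\emph{Claim. There is a finite set $B\subset(\Lambda')^m$ such that each $z\in Z$ with distinct entries equals $p^jb$ for some $j\in\N$ and $b\in B$.}

The set $Z$ is $p$-normal by \cite{DM}. Let $z=a_0+\sum_j\eta^{k_j}a_j+h$ have distinct entries and lie in one of the pieces \eqref{eq:succ} of $Z$. All the vectors defining this piece have first entry $0$. By minimality of $m$, no proper non-empty subsum of $\sum_ic_i\chi(z_i)$ vanishes.

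For $h'\in H$ we have $\sum_ic_i\chi(z_i)\chi(h'_i)^n=0$ for all $n\in\N$. By the Vandermonde determinant, the subsum over each class of indices with equal $h_i'$ vanishes. So there is only one class, and $H=0$.

Fix $j\ge1$, and put $a=\eta^{k_j}a_j$ and $a'=z-a$. We show that one of $a,a'$ is zero. Since $a'+\eta^na\in Z$, we have
\[
\textstyle\sum_ic_i\chi(a'_i)\chi(a_i)^{\eta^n}=0\qquad(n\in\N).
\]
Write $\chi(a_i)=\sum_{l=1}^{r}e_{il}\beta_l$, with $e_{il}\in\F_\eta$ and with the $\beta_l$ linearly independent over $\F_\eta$. The Moore matrix $(\beta_l^{\eta^n})_{0\le n<r,\,1\le l\le r}$ is invertible, so $\sum_ic_ie_{il}\chi(a'_i)=0$ for each $l$. Consequently
\begin{equation}\label{eq:phi}
\textstyle\sum_ic_i\,\phi(\chi(a_i))\,\chi(a'_i)=0\qquad\text{for every $\Fb$-linear map }\phi\colon\Omega_p\to\Fb.
\end{equation}
There are two cases.
\begin{itemize}
\item The $a'_i$ are distinct. By minimality, the $\Fb$-linear relations among the $\chi(a'_i)$ form a space of dimension at most one. By \eqref{eq:phi}, the $\chi(a_i)$ then span a line over $\Fb$. This line contains $\chi(a_1)=1$, so $a=0$.
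\item The $a'_i$ take fewer than $m$ values. The images of these values under $\chi$ are linearly independent. By \eqref{eq:phi}, $\sum_{i\in I}c_i\chi(a_i)=0$ for each class $I$ of indices with equal $a'_i$. Hence $\sum_{i\in I}c_i\chi(z_i)=0$. So there is only one class, and $a'=0$.
\end{itemize}
Thus either $z=\eta^{k_j}a_j$ for some $j\geq1$, or $z=a_0$. There are finitely many pieces, and a non-zero lattice vector can be divided by $p$ only finitely often. The claim follows.

Let $C$ bound the absolute values of all coordinates of $s$ and of the members of $B$, in a basis of $\Lambda'$. Choose $q=p^\ell$ such that $\sqrt q\ge2C+1$ and all $c_i$ lie in $\F_q$. Raising \eqref{eq:min} to the power $\xi$ shows that (b) implies (a).

Assume (a). The entries of $z$ are distinct, because those of $s$ are distinct modulo $q-1$. So $z=p^jb$ with $b\in B$. Choose $j'\equiv j\pmod\ell$ with $|j'|\le\ell/2$. Modulo $q-1$, we have $s\equiv p^{j'}b$ if $j'\ge0$, and $p^{-j'}s\equiv b$ if $j'<0$. The coordinates on the two sides differ by at most $2C\sqrt q<q-1$, so the congruence is an equality. Hence $z=p^{j-j'}s=q^ns$ for some $n\in\Z$. Since $s$ is not divisible by $p$, we have $n\ge0$.
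\end{proof}

For the group $B_T\times\Z$ of Example~\ref{ex:baum}, one can take \eqref{eq:min} to be $1+x-(1+x)=0$. The solutions in (b) then come from the identities $1+x^\xi=(1+x)^\xi$.

\paragraph*{Step 3: from linear-exponential equations to mixed systems}
Let $K_p'$ be the finite extension of $K_p$ generated by $\chi_p(\Lambda')$ and the $c_i$. A \emph{mixed system} has unknowns $z_1,\dots,z_k\in\Lambda'$ and finitely many conditions of the two forms
\[
\textstyle\sum_jn_jz_j\equiv v\pmod{L\Lambda'},\qquad\qquad\sum_j\gamma_j\chi_p(z_j)=\gamma_0.
\]
Here $n_j\in\Z$, $v\in\Lambda'$, $L\ge1$, $p\in P$ and $\gamma_j\in K_p'$. As $\chi_p$ is injective, the conditions $z_i=v$ and $z_i=z_j+v$ can be written in the second form.

\begin{prop}\label{prop:mixed}
$\LE(P)$ is Turing reducible to the solvability of mixed systems.
\end{prop}
\begin{proof}
Split each exponent $k_i$ into residue classes modulo $\log_{p_i}q_{p_i}$. It then suffices to treat systems of linear equations and congruences in unknowns $\xi_i\in q_{p_i}^\N$, for $1\le i\le r$.

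Let $s$ be the tuple attached to $p_i$, and put $v_i=s_2$ and $v_i'=s_3$. An \emph{$i$-frame at $z$ of scale $\xi\in q_{p_i}^\N$} is the tuple $(z+\xi s_1,\dots,z+\xi s_m)$. By Lemma~\ref{lem:frob}, a mixed system can require a tuple of unknowns to be an $i$-frame. A \emph{station at $z$ of scale $(\xi_1,\dots,\xi_r)$} consists of an $i$-frame at $z$ of scale $\xi_i$ for each $i$.

Suppose that our unknowns include such a station, and let $u\in\{v_j,v_j'\}$. We show how to define a station of the same scale at the point $z+\xi_ju$, which is already one of the unknowns. Introduce a station there, of some scale $(\xi_1',\dots,\xi_r')$. For each $i$, choose $u_i\in\{v_i,v_i'\}$ not parallel to $u$, and introduce a $j$-frame at $z+\xi_iu_i$, of some scale $\zeta_i$. Then impose the equality of two unknowns
\[
(z+\xi_ju)+\xi_i'u_i=(z+\xi_iu_i)+\zeta_iu.
\]
It holds exactly when $\xi_i'=\xi_i$ and $\zeta_i=\xi_j$. So the new station has the required scale, and no constraint has been placed on that scale.

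Start from one station at $0$ and repeat this construction. For any $n_i,n_i'\in\N$, we obtain an unknown that is forced to equal $\sum_i\xi_i(n_iv_i+n_i'v_i')$.

Fix a vector $e=ne_0$ lying in all the lattices $\Z v_i+\Z v_i'$, with $n\ge1$ and $e_0$ primitive in $\Lambda'$. Given integers $a_i$, expand each $a_ie$ in the basis $v_i,v_i'$, and separate the positive and negative coefficients. This gives two unknowns with $z^+-z^-=(\sum_ia_i\xi_i)e$. The equation $\sum_ia_i\xi_i=b$ becomes $z^+=z^-+be$. The congruence $\sum_ia_i\xi_i\equiv b\pmod L$ becomes $z^+-z^-\equiv be\pmod{nL\Lambda'}$.
\end{proof}

\paragraph*{Step 4: from mixed systems to submonoids}
The group in Lemma~\ref{lem:split} has room for only one equation in each field. We therefore need a way to merge equations.

\begin{lem}\label{lem:merge}
Let $E,E'$ be expressions of the form $\sum_{j=1}^k\gamma_j\chi_p(y_j)-\gamma_0$, with coefficients in $R_p$. One can compute $\theta\in R_p$ such that, for all $y\in\Delta^k$,
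\[
E(y)+\theta E'(y)=0\iff E(y)=E'(y)=0.
\]
\end{lem}
\begin{proof}
The solution sets involved are effectively $p$-normal, so each candidate $\theta$ can be tested. It remains to show that a suitable one exists.

Choose a power $q>2(k+1)$ of $p$, and let $\kappa=\{x^q\mid x\in K_p\}$. Then $K_p$ has dimension $q$ over $\kappa$. The elements of $\chi_p(\Delta)$ fall into finitely many classes modulo $\kappa^\times$. So the values of $E$ and $E'$ lie in finitely many $\kappa$-subspaces of dimension at most $k+1$.

An unsuitable $\theta$ equals $-v/v'$, with $v$ and $v'\ne0$ in two of these subspaces. For a fixed pair of subspaces, the $q$ coordinates of $-v/v'$ are rational functions of at most $2(k+1)<q$ parameters. Hence the unsuitable $\theta$ lie in a proper Zariski closed subset of the $\kappa$-space $K_p$.

On the other hand, $R_p$ is Zariski dense. Indeed, it spans $K_p$ over $\kappa$, because $x/x'=x(x')^{q-1}/(x')^q$, and it is a module over the infinite ring $R_p\cap\kappa$.
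\end{proof}

\begin{prop}\label{prop:encode}
Solvability of mixed systems is Turing reducible to Submonoid Membership in $\rho(G)$.
\end{prop}
\begin{proof}
Consider a system with $k$ unknowns. For $1\le j\le2k$ put
\[
w_j=4^k+2^{j-1},\qquad\sigma_j=w_1+\dots+w_{j-1},\qquad W=w_1+\dots+w_{2k}.
\]
Distinct sets of indices have distinct total weight, as one sees modulo $4^k$. Moreover, $\sum_jn_jw_j=W$ with $n_j\in\N$ forces all $n_j=1$. Indeed, $\sum_jn_j\le2k$ by size, while $\sum_jn_j2^{j-1}\equiv4^k-1\pmod{4^k}$ has at least $2k$ binary digits equal to $1$. So this last sum consists of $2k$ distinct powers of two.

\emph{Removing the congruences.}
Fix $p_0\in P$. The pairs $(n,a)\in\Z\times\Lambda'$ with $\chi_{p_0}(\tau)^n=\chi_{p_0}(a)$ form a fixed cyclic group, and $a\ne0$ whenever $n\ne0$. So we can compute a common multiple $L$ of all the moduli such that $\Lambda_0=L\Lambda'$ lies in $\Lambda$ and
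\begin{equation}\label{eq:sep}
\chi_{p_0}(\tau)^n\notin\chi_{p_0}(\Lambda_0)\qquad\text{for }0<|n|\le W.
\end{equation}
Go through the residues of the unknowns modulo $\Lambda_0$ that satisfy the congruences, and absorb them into the coefficients. Now the unknowns range over $\Lambda_0$ and only equations remain. Expand the coefficients in a basis of $K_p'$ over $K_p$ and clear denominators. We may then assume that they lie in $R_p$.

\emph{The instance.}
Introduce unknowns $y_1,\dots,y_{2k}\in\Delta$. Replace each $z_j$ by $y_{2j}-\sigma_{2j}\tau$, and add the equations
\begin{equation}\label{eq:anchor}
\chi_{p_0}(y_{2j-1})=\chi_{p_0}(\tau)^{\sigma_{2j-1}}\qquad(1\le j\le k).
\end{equation}
By Lemma~\ref{lem:merge}, the equations for each $p$ can be merged into one. Taken together, these form a single equation
\begin{equation}\label{eq:single}
\textstyle\sum_{j=1}^{2k}X^{y_j}m_j=m_0\qquad\text{in }\bigoplus_pR_p.
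\end{equation}
Let $M$ be the monoid generated by the group $\{0\}\times\Lambda_0$ and the elements $g_j=(m_j,w_j\tau)$. Let $g=(m_0,W\tau)$. All these elements lie in $\rho(G)$, and words representing them can be found by enumeration.

\emph{Correctness.}
A word with value $g$ uses each $g_j$ exactly once. So $g\in M$ if and only if, for some ordering of the $g_j$, equation \eqref{eq:single} has a solution with $y_j\in\Lambda_0+\sigma_j'\tau$. Here $\sigma_j'$ is the total weight of the letters that precede $g_j$ in the ordering.

For such a solution, \eqref{eq:sep} and \eqref{eq:anchor} give $\sigma'_{2j-1}=\sigma_{2j-1}$. So the letters preceding $g_{2j-1}$ are exactly $g_1,\dots,g_{2j-2}$, for every $j$. This forces the ordering $g_1,\dots,g_{2k}$. Then $z_j=y_{2j}-\sigma_{2j}\tau$ lies in $\Lambda_0$ and solves the system.

Conversely, a solution of the system gives $y_{2j}=z_j+\sigma_{2j}\tau$ and $y_{2j-1}=\sigma_{2j-1}\tau$. These solve \eqref{eq:single}, so $g\in M$.
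\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
By Propositions~\ref{prop:mixed} and~\ref{prop:encode}, $\LE(P)$ reduces to Submonoid Membership in $\rho(G)\cong G/\ker\rho$. Now apply Lemma~\ref{lem:quot}.
\end{proof}

\section{Lamplighter groups with non-abelian lamps}\label{sec:nonab}

We now prove Theorem~\ref{thm:nonab}. Choose non-commuting $a,b\in F$. The integers $m$ such that $a^m$ commutes with $b$ form a proper subgroup of $\Z$. After replacing $a$ by a power, we have
\begin{equation}\label{eq:comm}
a^mb=ba^m\iff m\in p\Z,
\end{equation}
where $p$ is a prime or $p=0$. In both cases $\Z/p\Z$ is an integral domain.

\paragraph*{Step 1: from Turing machines to linear equations with exclusion}
Fix a Turing machine with undecidable halting problem that erases its tape before halting. Record the head and the control state in the scanned cell, and let them disappear when the machine halts. This gives a cellular automaton with a finite alphabet $S\ni0$ and a rule $\varphi\colon S^3\to S$ with $\varphi(0,0,0)=0$. It is undecidable whether a given finitely supported configuration $c\colon\Z\to S$ \emph{dies}, meaning that it eventually becomes zero.

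Let $\Theta=S^3\setminus\{(0,0,0)\}$, with elements written $t=(t_{-1},t_0,t_1)$. Let $x=(x_t)_{t\in\Theta}$ be a family of finitely supported maps $\Z^2\to\Z$. For $\sigma\in S\setminus\{0\}$, $\epsilon=\pm1$ and $(i,j)\in\Z^2$, consider the equations
\begin{align}
\sum_{t:\,t_\epsilon=\sigma}x_t(i,j)-\sum_{t:\,t_0=\sigma}x_t(i+\epsilon,j)&=0,\label{eq:hor}\\
\sum_{t:\,t_0=\sigma}x_t(i,j)-\sum_{t:\,\varphi(t)=\sigma}x_t(i,j-1)&=\begin{cases}1&\text{if $j=0$ and $c(i)=\sigma$,}\\0&\text{otherwise.}\end{cases}\label{eq:ver}
\end{align}
We abbreviate them as $\ell_e(x)=f_e^c$, with $e$ in a finite set $E$. Both sides are finitely supported maps $\Z^2\to\Z$. Each $\ell_e$ is additive, commutes with shifts, and is independent of $c$.

\begin{lem}\label{lem:ca}
If $c$ dies, the equations have a solution with values in $\{0,1\}$ in which at most one $x_t$ is non-zero at each point. Conversely, suppose that they hold modulo $p$, and that at most one $x_t$ is non-zero modulo $p$ at each point. Then $c$ dies.
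\end{lem}
\begin{proof}
For the first statement, let $x_t(i,j)=1$ when $j\ge0$ and the cells $i-1,i,i+1$ read $t$ at time $j$. Let $x_t(i,j)=0$ otherwise.

For the converse, let $t(i,j)$ be the triple $t$ with $x_t(i,j)\notin p\Z$, or $(0,0,0)$ if there is none. Put $c_j(i)=t(i,j)_0$. Each sum in the equations has at most one non-zero term modulo $p$. So \eqref{eq:hor} gives $t(i,j)=(c_j(i-1),c_j(i),c_j(i+1))$. Then \eqref{eq:ver} shows that $c_j$ is the successor of $c_{j-1}$ for $j\ne0$.

By finite support, $c_j=0$ for very negative $j$, and hence for all $j<0$. Now \eqref{eq:ver} at $j=0$ gives $c_0=c$. By finite support again, $c$ dies.
\end{proof}

\paragraph*{Step 2: from exclusion to a product of four subgroups}
Let $I$ be the disjoint union of two copies of $\Theta$, the set $\Theta^2$, and $E$. Let $B=(F^I)^{(\Z^2)}$. For families $x,y,x',y'$ as above, define elements $U(y)$, $V(x)$, $U(y')$, $V'(x')$ of $B$ by the following table, read at each point of $\Z^2$. The last column defines an element $f^c\in B$.
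\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cccc|c}
\text{coordinate}&U(y)&V(x)&U(y')&V'(x')&f^c\\\hline
s\in\Theta\text{ (first copy)}&b^{y_s}&1&b^{y'_s}&1&1\\
t\in\Theta\text{ (second copy)}&1&a^{x_t}&1&a^{x'_t}&1\\
(s,t),\ s\ne t&b^{y_s}&a^{x_t}&b^{y'_s}&a^{x'_t}&1\\
(s,s)&b^{y_s}&a^{x_s}&b^{y'_s}&ba^{x'_s}b^{-1}&1\\
e\in E&1&a^{\ell_e(x)}&1&1&a^{f_e^c}
\end{array}
\]
The maps $U,V,V'$ are homomorphisms that commute with shifts. Let $N_0,N_1,N_2,N_3$ be the images of $U,V,U,V'$. Each is a subgroup of $B$ generated by the shifts of finitely many elements, and none depends on $c$.

\begin{lem}\label{lem:four}
The configuration $c$ dies if and only if $f^c\in N_0N_1N_2N_3$.
\end{lem}
\begin{proof}
If $c$ dies, take $x$ from Lemma~\ref{lem:ca}, and put $y=x$ and $x'=y'=-x$. Every row of the table then multiplies to its last entry.

Conversely, let $U(y)V(x)U(y')V'(x')=f^c$. The last row and \eqref{eq:comm} give $\ell_e(x)\equiv f_e^c\pmod p$. At each point, the first two rows give $b^{y'_s}=b^{-y_s}$ and $a^{x'_t}=a^{-x_t}$. The next two rows then read
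\[
b^{y_s}a^{x_t}b^{-y_s}=a^{x_t}\quad(s\ne t),\qquad b^{y_s}a^{x_s}b^{-y_s}=ba^{x_s}b^{-1}.
\]
Let $s\ne t$ and $m=x_sx_t$. Raising these identities to the powers $x_s$ and $x_t$ respectively gives
\[
a^m=b^{y_s}a^mb^{-y_s}=ba^mb^{-1}.
\]
Hence $x_sx_t\in p\Z$. So at most one $x_t$ is non-zero modulo $p$ at each point, and Lemma~\ref{lem:ca} applies.
\end{proof}

\paragraph*{Step 3: from four subgroups to one submonoid}

\begin{proof}[Proof of Theorem~\ref{thm:nonab}]
Both groups have the form $F^{(\Omega)}\rtimes\Z^3$. For the first, $\Omega=\Z^3$. For the second, $\Omega=\Z^2$ and the last coordinate of $\Z^3$ acts trivially.

Identify $I$ with $\{0,\dots,n-1\}$. For $-3\le j\le3$, define an embedding $\iota_j\colon B\to F^{(\Omega)}$ as follows. The $i$-th coordinate of the value at $(z_1,z_2)$ is placed at the point
\[
(7nz_1+jn+i,\ z_2,\ j),
\]
where the last entry is omitted if $\Omega=\Z^2$. The seven embeddings use disjoint sets of points. Let $\Lambda=\langle(7n,0,0),(0,1,0)\rangle$ and $\tau=(n,0,1)$. Conjugation by $\Lambda$ acts on each $\iota_j(B)$ by the shifts of $B$. Conjugation by $\tau$ takes $\iota_j(f)$ to $\iota_{j+1}(f)$ for $j\le2$.

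Put $N=\prod_{j=0}^3\iota_{-j}(N_j)$. Then $H=N\Lambda$ is a finitely generated group. Let $M$ be the monoid generated by $H$ and $\tau$. The elements of $M$ whose image in $\Z^3$ has last coordinate $3$ form the set
\[
H\tau H\tau H\tau H=N^{(0)}N^{(1)}N^{(2)}N^{(3)}\Lambda\tau^3,\qquad\text{where }N^{(k)}=\tau^kN\tau^{-k}=\prod_{j=0}^3\iota_{k-j}(N_j).
\]
So $\iota_0(f^c)\tau^3\in M$ if and only if $\iota_0(f^c)\in N^{(0)}N^{(1)}N^{(2)}N^{(3)}$.

Restriction to the points used by $\iota_0$ is a homomorphism. It maps $N^{(k)}$ onto $\iota_0(N_k)$, which is a subgroup of $N^{(k)}$. The last condition is therefore equivalent to $f^c\in N_0N_1N_2N_3$. By Lemma~\ref{lem:four}, $\iota_0(f^c)\tau^3\in M$ if and only if $c$ dies. Since $M$ does not depend on $c$, its membership problem is undecidable.
\end{proof}

\end{document}
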